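\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\newtheorem{disc}[lem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\filt}{\operatorname{Filt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
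\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\cata}{\cat{A}}
\newcommand{\catb}{\cat{B}}
\newcommand{\catc}{\cat{C}}
\newcommand{\catf}{\cat{F}}
\newcommand{\catn}{\cat{N}}
\newcommand{\catt}{\cat{T}}
\newcommand{\catw}{\cat{W}}
\newcommand{\caty}{\cat{Y}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Direct Limits and Purity in Cotorsion Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the left class of a hereditary cotorsion pair can be closed under direct limits without being closed under pure quotients. Specifically, over the ring $k[x,y,z]/(x^2,xy,y^2,z^2)$ one countably generated module generates such a pair. Over the same ring, we find a hereditary cotorsion pair that is cogenerated by a pure-injective module but is not induced by a Tor-pair. This settles a problem of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek and a question of Herbera, Hrbek, and Le Gros. We also construct an abstract elementary class of roots of Ext that cannot be defined by pure-injective modules. The proofs rest on a study of classes of differential modules with prescribed homology.
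\end{abstract}

\maketitle

\section*{Introduction}

Let $(\cata,\catb)$ be a cotorsion pair of modules over a ring. Following the proof of the flat cover conjecture by Bican, El Bashir, and Enochs~\cite{BEE} and the work of Eklof and Trlifaj~\cite{ETcovers}, one usually produces $\cata$-covers by verifying one of the following conditions, each of which implies the next.
\begin{enumerate}[\quad(1)]
\item $\cata$ is a \emph{Tor-class}: it is the common kernel of some functors $\tor_1(N,-)$.
\item The pair $(\cata,\catb)$ is cogenerated by pure-injective modules.
\item $\cata$ is closed under pure quotients.
\item $\cata$ is closed under direct limits.
\end{enumerate}
For a complete pair, the last condition already guarantees covers.

This paper concerns the converses. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite[(5.13)]{SS} prove that (4) implies (2) when the pair is complete and $\catb$ is also closed under direct limits; see also~\cite{AST}. Directly after that result, they point out that they know no cotorsion pair, hereditary or not, that satisfies (4) but not (3). Bazzoni and \v{S}aroch~\cite{BS} show that (3) holds when $\cata$ is covering and the pair is generated by finitely presented modules. In the negative direction, Positselski, P\v{r}\'{\i}hoda, and Trlifaj~\cite{PPT} separate the two closure properties for a class of the form $\operatorname{Add}(M)$. We separate them for a hereditary cotorsion pair. The example also shows that ``finitely presented'' cannot be weakened to ``countably presented'' in the result quoted from~\cite{BS}; see Theorem~\ref{mainA}.

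\begin{intthm}\label{thma}
Let $k$ be a field and set $R=k[x,y,z]/(x^2,xy,y^2,z^2)$. There is a perfect hereditary cotorsion pair of $R$-modules, generated by one countably generated module, whose left class is closed under direct limits but not under pure quotients. In particular, it is not cogenerated by pure-injective modules.
\end{intthm}

Herbera, Hrbek, and Le Gros~\cite[\S2.7]{HHL} ask whether (2) implies (1) for hereditary pairs. They prove this over commutative noetherian rings when the cogenerators have finite injective dimension, and over regular rings without restriction. They also compare the question with Stevenson's example~\cite{St} of a cohomological Bousfield class that is not homological, which lives over a von Neumann regular ring. The answer is negative even for commutative artinian rings; see Theorem~\ref{mainB}.

\begin{intthm}\label{thmb}
Over the ring $R$ of Theorem~\ref{thma} there is a hereditary cotorsion pair, cogenerated by one pure-injective module, whose left class is not a Tor-class.
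\end{intthm}

Both converses also fail over a commutative artinian Gorenstein ring, by Corollary~\ref{gor}. Our last result has a model-theoretic motivation. Baldwin, Eklof, and Trlifaj~\cite{BET} show that the class ${}^\perp N$ of roots of Ext is an abstract elementary class when $N$ is pure-injective. Theorem~\ref{mainC} shows that there are other examples. Like the rest of the paper, it is proved in ZFC.

\begin{intthm}\label{thmc}
There are a ring and a module $N$ over it such that $({}^\perp N,\prec_N)$ is an abstract elementary class that is not closed under pure quotients. In particular, ${}^\perp N\neq{}^\perp\catc$ for every class $\catc$ of pure-injective modules.
\end{intthm}

Each example starts from a class of modules over an auxiliary ring that is stable under kernels, cokernels, extensions, and direct sums. These classes are described in Section~\ref{sec3}. They contain no nonzero free module, so they are not left classes of cotorsion pairs. In Section~\ref{sec4} we remedy this by passing to differential modules with homology in the given class, and the three theorems are deduced in Section~\ref{sec5}.

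\section{Cotorsion pairs and purity}\label{sec1}

We begin with conventions and the facts that we quote.

\begin{defn}\label{not1}
Throughout, $k$ is a field, rings are $k$-algebras, and modules are left modules. Unadorned tensor products are over $k$, and $(-)^*=\Hom_k(-,k)$. For a class $\catc$ of modules, set
\begin{align*}
{}^{\perp_1}\catc&=\{M\mid \ext^1(M,C)=0\text{ for all }C\in\catc\}\\
{}^{\perp}\catc&=\{M\mid \ext^{\geq1}(M,C)=0\text{ for all }C\in\catc\}
\end{align*}
and define $\catc^{\perp_1}$ dually. A \emph{cotorsion pair} is a pair $(\cata,\catb)$ with $\cata={}^{\perp_1}\catb$ and $\catb=\cata^{\perp_1}$. It is \emph{generated} by $\catc$ if $\catb=\catc^{\perp_1}$, and \emph{cogenerated} by $\catc$ if $\cata={}^{\perp_1}\catc$. It is \emph{hereditary} if $\cata$ is closed under kernels of epimorphisms. It is \emph{complete} if each module is a quotient of a module in $\cata$ by a submodule in $\catb$, and \emph{perfect} if each module has an $\cata$-cover and a $\catb$-envelope.
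\end{defn}

\begin{defn}\label{not2}
A \emph{$\catc$-filtration} of $M$ is an ascending chain of submodules $(M_\nu)_{\nu\leq\tau}$, continuous at limit ordinals, such that $M_0=0$ and $M_\tau=M$ and each $M_{\nu+1}/M_\nu$ is zero or isomorphic to a module in $\catc$. The class of modules with a $\catc$-filtration is denoted $\filt(\catc)$.

We call a class of modules \emph{wide} if it is closed under kernels, cokernels, extensions, and arbitrary direct sums. A wide class is closed under direct summands and direct limits, since a direct limit is the cokernel of a map between direct sums.
\end{defn}

\begin{defn}\label{not3}
An exact sequence $0\to M'\to M\to M''\to0$ is \emph{pure} if each map from a finitely presented module to $M''$ lifts to $M$; equivalently, it is a direct limit of split exact sequences. Then $M''$ is a \emph{pure quotient} of $M$. Restriction of scalars preserves pure exact sequences, as does the tensor product with a bimodule. A module $N$ is \emph{pure-injective} if $\Hom(-,N)$ is exact on pure exact sequences.
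\end{defn}

\begin{defn}\label{not4}
For a ring $\Lambda$, set $\Lambda'=\Lambda[z]/(z^2)$ with $z$ central. A $\Lambda'$-module $M$ is a $\Lambda$-module with a differential $z$, and its \emph{homology} is the $\Lambda$-module $\HH(M)=\Ker(z)/zM$. Homology commutes with direct limits, and a short exact sequence of $\Lambda'$-modules induces a periodic long exact sequence in homology.
\end{defn}

Part (a) of the next result is due to Eklof and Trlifaj~\cite{ET}, and part (b) to Enochs. For the three parts, see~\cite[(6.11), (6.14)]{GT}, \cite[(5.32)]{GT}, and~\cite[(6.20)]{GT}, respectively.

\begin{lem}\label{quoted}
The following statements hold over any ring $\Lambda$.
\begin{enumerate}[\quad\rm(a)]
\item If $\catc$ is a set of modules, then the cotorsion pair generated by $\catc$ is complete. Its left class consists of the direct summands of modules in $\filt(\catc\cup\{\Lambda\})$.
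\item A complete cotorsion pair whose left class is closed under direct limits is perfect.
\item The cosyzygies of a pure-injective module are pure-injective. \qed
\end{enumerate}
\end{lem}

\begin{lem}\label{pq}
If $\catc$ is a class of pure-injective modules, then ${}^{\perp_1}\catc$ and ${}^{\perp}\catc$ are closed under pure quotients.
\end{lem}

\begin{proof}
Let $0\to M'\to M\to M''\to 0$ be pure and let $C\in\catc$. The map $\Hom(M,C)\to\Hom(M',C)$ is onto, so $\ext^1(M'',C)$ embeds in $\ext^1(M,C)$. This handles ${}^{\perp_1}\catc$. For ${}^\perp\catc$, shift dimensions and use Lemma~\ref{quoted}(c).
\end{proof}

\begin{lem}\label{extdiff}
Let $M$ and $C$ be $\Lambda'$-modules with $\ext^{\geq1}_\Lambda(M,C)=0$. Then $\ext^p_{\Lambda'}(M,C)$ is the $p$th cohomology of the complex that has $\Hom_\Lambda(M,C)$ in each degree $p\geq0$ and differential $d^p(f)=zf-(-1)^pfz$.
\end{lem}

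\begin{proof}
Using $\Lambda'\otimes_\Lambda M=(1\otimes M)\oplus(z\otimes M)$, one checks that the sequence
$$\cdots\to\Lambda'\otimes_\Lambda M\xrightarrow{z\otimes1+1\otimes z}\Lambda'\otimes_\Lambda M\xrightarrow{z\otimes1-1\otimes z}\Lambda'\otimes_\Lambda M\to M\to0$$
with alternating signs is exact. Since $\ext^i_{\Lambda'}(\Lambda'\otimes_\Lambda M,C)\cong\ext^i_\Lambda(M,C)$ vanishes for $i\geq 1$, this resolution computes $\ext_{\Lambda'}(M,C)$.
\end{proof}

\section{Technical Results}\label{sec2}

The first of our two lemmas drives Theorem~\ref{thma}. It says that, for suitable $X$, nothing new is obtained from $\filt(X)$ by taking kernels, cokernels, or direct limits. For finite filtrations, closure under kernels and cokernels is Ringel's process of simplification~\cite{Ri}. Note that $X$ need not be finitely presented.

\begin{lem}\label{brick}
If $X$ is a finitely generated module whose endomorphism ring is a division ring, then $\filt(X)$ is wide.
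\end{lem}

\begin{proof}
Closure under extensions and direct sums is clear. Let $N$ have an $X$-filtration $(N_\nu)$. For a submodule $K\subseteq N$, set
$$\gr_\nu(K)=\bigl((K\cap N_{\nu+1})+N_\nu\bigr)/N_\nu=\bigl((K+N_\nu)\cap N_{\nu+1}\bigr)/N_\nu.$$
Call $K$ \emph{adapted} if, for each $\nu$, the module $\gr_\nu(K)$ is $0$ or $N_{\nu+1}/N_\nu$. The union of a chain of adapted submodules is adapted. The continuous chains $(K\cap N_\nu)$ and $((N_\nu+K)/K)$ have factors $\gr_\nu(K)$ and $(N_{\nu+1}/N_\nu)/\gr_\nu(K)$, respectively. Hence, if $K$ is adapted, then these chains are $X$-filtrations of $K$ and $N/K$.

\emph{Claim.} If $K$ is adapted and $g\colon X\to N/K$ is nonzero, then $g$ is injective and the preimage $K'\subseteq N$ of $g(X)$ is adapted.

As $X$ is finitely generated, the least ordinal $\nu$ with $K'\subseteq N_\nu+K$ is a successor $\lambda+1$. The induced map $X\to(N_{\lambda+1}+K)/(N_\lambda+K)$ is nonzero. Its target is thus isomorphic to $X$, and so the map is bijective. It follows that $g$ is injective and that
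$$K'\cap(N_\lambda+K)=K\qquad\text{and}\qquad K'+N_\lambda=K+N_{\lambda+1}.$$
For $\nu<\lambda$, the first equality gives $K'\cap N_{\nu+1}=K\cap N_{\nu+1}$. For $\nu>\lambda$, the second gives $K'+N_\nu=K+N_\nu$. In both cases $\gr_\nu(K')=\gr_\nu(K)$. The second equality also gives $\gr_\lambda(K')=N_{\lambda+1}/N_\lambda$, and the claim follows.

Now let $f\colon M\to N$ be a homomorphism, where $M$ has an $X$-filtration $(M_\mu)$. By the claim and transfinite induction, each $f(M_\mu)$ is adapted, and each induced map
$$f_\mu\colon M_{\mu+1}/M_\mu\to N/f(M_\mu)$$
is zero or injective. In particular, $f(M)$ is adapted, so $\coker(f)\in\filt(X)$. Also, $\Ker(f_\mu)=\gr_\mu(\Ker(f))$. Thus $\Ker(f)$ is adapted in $M$, and so it is in $\filt(X)$.
\end{proof}

\begin{defn}\label{boole}
For a set $I$, put $\Gamma_I=k[e_i\mid i\in I]/(e_i^2-e_i\mid i\in I)$. We view $k$ as a $\Gamma_I$-module on which each $e_i$ acts as zero. It is the direct limit of the projective modules $\Gamma_I/(e_i\mid i\in I_0)$ with $I_0\subseteq I$ finite, so it is flat. A local ring has no idempotents other than $0$ and $1$, so the localization of $\Gamma_I$ at each prime ideal is $k$.
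\end{defn}

The second lemma is needed only for Theorem~\ref{thmc}. It is a version of a known vanishing result for the cohomology of large abelian torsion groups; compare~\cite{KT}. We include a proof that works in every characteristic.

\begin{lem}\label{ghost}
If $|I|\geq\aleph_n$, then $\ext^j_{\Gamma_I}(k,\Gamma_I\otimes V)=0$ for each $j\leq n$ and each vector space $V$. Hence, if $|I|\geq\aleph_\omega$, then this holds for all $j$.
\end{lem}

\begin{proof}
Set $L=\Gamma_I\otimes V$, and for $i\in I$ set $L_i=\Gamma_{I\smallsetminus\{i\}}\otimes V$. Then $L=L_i\oplus e_iL_i$, and multiplication by $e_i$ maps the first summand isomorphically onto the second. When $I$ is infinite, each element of $L$ lies in some $L_i$. This proves the case $n=0$.

Let $n\geq1$, and write $I=I'\sqcup I''$ with $|I'|=\aleph_{n-1}$. As $\Gamma_I=\Gamma_{I'}\otimes\Gamma_{I''}$, there is a change-of-rings spectral sequence
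$$\ext^p_{\Gamma_{I''}}(k,\ext^q_{\Gamma_{I'}}(k,L))\Longrightarrow\ext^{p+q}_{\Gamma_I}(k,L).$$
The module $L$ is free over $\Gamma_{I'}$, so by induction the terms with $q<n$ vanish. It remains to show that a class $\eta\in\ext^n_{\Gamma_{I'}}(k,L)$ killed by $e_i$ for all $i\in I''$ is zero.

Since $\dim_k\Gamma_{I'}=\aleph_{n-1}$, the $\Gamma_{I'}$-module $k$ has a resolution by free modules of rank at most $\aleph_{n-1}$. A cocycle representing $\eta$ therefore involves at most $\aleph_{n-1}$ of the variables, so it takes values in $L_i$ for some $i\in I''$. Thus $\eta$ lies in the summand $\ext^n_{\Gamma_{I'}}(k,L_i)$, on which multiplication by $e_i$ is injective. Hence $\eta=0$.
\end{proof}

\section{Modules of Interest}\label{sec3}

This section supplies the input for each of the three theorems. The first two examples are modules over a free algebra.

\begin{defn}\label{free}
Let $F=k\langle\alpha,\beta\rangle$ be the free algebra on two generators. For an $F$-module $V$, let $V^\sigma$ denote the same vector space with $\alpha$ and $\beta$ acting as $-\alpha$ and $-\beta$. A class $\catw$ of $F$-modules is \emph{$\sigma$-stable} if $V\in\catw$ implies $V^\sigma\in\catw$.
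\end{defn}

\begin{ex}\label{exX}
Set $\Omega=\{2^m\mid m\geq1\}$, and make $k[\![t]\!]$ into an $F$-module by
$$\alpha\sum_{j\geq0}c_jt^j=\sum_{j\geq0}c_jt^{j+1}\qquad\qquad\beta\sum_{j\geq0}c_jt^j=\sum_{j\in\Omega}c_jt^{j+1}.$$
For $n\geq1$, set $s_n=\sum_{m\geq n}t^{2^m+1}$, and write $s=s_1$. If $i\geq0$ and $2^m+1+i\in\Omega$, then $i+1\geq2^m$. Consequently,
\begin{equation}\label{gaps}
\beta(t^is)\in k[t]\quad\text{for all $i$,}\qquad\text{and}\qquad\beta(t^is_n)=0\quad\text{for $i<n$.}
\end{equation}
It follows that
$$X=k[t]+k[t]s$$
is an $F$-submodule of $k[\![t]\!]$, generated by $1$ and $s$, and that $k[t]$ is a submodule of $X$. Set $\overline X=X/k[t]$.
\end{ex}

\begin{prop}\label{propX}
The class $\filt(X)$ is wide and $\sigma$-stable. The module $\overline X$ is a pure quotient of $X$ that is not in $\filt(X)$.
\end{prop}

\begin{proof}
We first show that $\End_F(X)=k$. Let $\varphi$ be an endomorphism and write $\varphi(1)=\sum_jc_jt^j$. For each $i\in\Omega$, the element $\beta\alpha^i-\alpha^{i+1}$ of $F$ kills $1$, so it kills $\varphi(1)$. Thus, if $c_j\neq0$, then $i+j\in\Omega$ for all $i\in\Omega$. Taking $i>j$ shows that $j=0$. Hence $\psi=\varphi-c_0\id_X$ vanishes on $k[t]$. By~\eqref{gaps} we have
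$$\beta(t^i\psi(s))=\psi(\beta(t^is))=0\qquad\text{for all $i\geq0$.}$$
Each $j\geq0$ satisfies $i+j\in\Omega$ for some $i\geq0$, so $\psi(s)=0$ and $\varphi=c_0\id_X$. Lemma~\ref{brick} now shows that $\filt(X)$ is wide.

The substitution $t\mapsto-t$ anticommutes with $\alpha$ and $\beta$, and it sends $s$ to $-s$. It therefore gives an isomorphism $X\cong X^\sigma$, and so $\filt(X)$ is $\sigma$-stable.

The gaps between the exponents of $s$ tend to infinity, so the product of $s$ with a nonzero polynomial is never a polynomial. Thus, the images of the elements $t^is$ form a basis of $\overline X$, and $\beta\overline X=0$ by~\eqref{gaps}. A nonzero module in $\filt(X)$ contains a copy of $X$, and $\beta X\neq0$. Hence $\overline X\notin\filt(X)$.

The description of $\overline X$ shows that
$$\overline X\cong F\Big/\sum_{i\geq0}F\beta\alpha^i\cong\varinjlim_n X_n\qquad\text{where}\qquad X_n=F\Big/\sum_{i<n}F\beta\alpha^i,$$
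with the image of $s$ corresponding to $1$. By~\eqref{gaps} and the containment $s-s_n\in k[t]$, the natural map $X_n\to\overline X$ lifts to $X$ via $1\mapsto s_n$. Each map from a finitely presented module to $\overline X$ factors through some $X_n$, so it lifts as well.
\end{proof}

\begin{ex}\label{exT}
Let $E$ be the injective hull of the left $F$-module $F$, and set
$$\catt=\text{the class of $F$-modules in which each element has nonzero annihilator.}$$
Then $V\in\catt$ if and only if $\Hom_F(V,E)=0$. Indeed, if $v\in V$ has zero annihilator, then the map $Fv\cong F\subseteq E$ extends to $V$. Conversely, a nonzero map $V\to E$ sends some $v\in V$ to a nonzero element of the domain $F$, and then $v$ has zero annihilator. As $E$ is injective, it follows that $\catt$ is wide. It is $\sigma$-stable by its definition.

Let $U$ be the free $\Gamma_{\mathbb N}$-module with basis $u_0,u_1,\ldots$, and let $F$ act on $U$ by the $\Gamma_{\mathbb N}$-linear maps
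$$\alpha u_n=e_nu_{n+1}\qquad\qquad\beta u_n=(1-e_n)u_{n+1}.$$
\end{ex}

\begin{prop}\label{propU}
The $F$-module $U$ is not in $\catt$, while $U_\p$ is in $\catt$ for each prime ideal $\p$ of $\Gamma_{\mathbb N}$.
\end{prop}

\begin{proof}
The $2^n$ words of length $n$ in $\alpha$ and $\beta$ send $u_0$ to the elements $\varepsilon u_n$, where $\varepsilon$ runs through the $2^n$ primitive idempotents of $\Gamma_{\{0,\ldots,n-1\}}$. As $n$ varies, all of these elements are linearly independent. So $u_0$ has zero annihilator.

On the other hand, the images of the $u_n$ form a $k$-basis of $U_\p$; see Definition~\ref{boole}. If $v\in U_\p$ is in the span of $u_0,\ldots,u_m$, then the words of length $n$ send $v$ into the span of $u_n,\ldots,u_{n+m}$. When $2^n>m+1$, a nontrivial linear combination of these words kills $v$.
\end{proof}

The third example is over a triangular matrix ring.

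\begin{ex}\label{exY}
Fix a set $I$ of cardinality $\aleph_\omega$, and set $\Gamma=\Gamma_I$ and $J=\Ker(\Gamma\to k)$. As $k$ is flat over $\Gamma$, so is $J$. For the rest of the paper, set
$$\Lambda=\begin{pmatrix}k&0\\J&\Gamma\end{pmatrix}.$$
A $\Lambda$-module is a triple $(V,M,\mu)$ consisting of a vector space $V$, a $\Gamma$-module $M$, and a $\Gamma$-linear map $\mu\colon J\otimes V\to M$. We omit $\mu$ when it is evident. Set
$$P=(k,J)\qquad Y=(k,\Gamma)\qquad K=(0,k)\qquad N_0=P\oplus(0,J^*).$$
The modules $P$ and $(0,\Gamma)$ are the columns of $\Lambda$, so they are projective, and one has $\Hom_\Lambda(P,(V,M,\mu))\cong V$. The module $K$ is a direct limit of summands of $(0,\Gamma)$, so it is flat. Hence the exact sequence
\begin{equation}\label{xi}\tag{$\xi$}
0\to P\to Y\to K\to0
\end{equation}
is pure. Set
$$\caty=\text{the class of $\Lambda$-modules isomorphic to $Y\otimes V$ for some vector space $V$.}$$
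Clearly $K\notin\caty$. If $(f,g)\colon Y\otimes V\to Y\otimes V'$ is a homomorphism, then $g-\id_\Gamma\otimes f$ vanishes on $J\otimes V$, so it is zero by Lemma~\ref{ghost} with $j=0$. Thus the functor $Y\otimes-$ is fully faithful. As it commutes with direct limits, $\caty$ is closed under direct limits.
\end{ex}

\begin{prop}\label{propY}
A complex $Z$ of $\Lambda$-modules satisfies $\RHom_\Lambda(Z,N_0)=0$ if and only if $\HH_n(Z)\in\caty$ for each integer $n$.
\end{prop}

\begin{proof}
The exact functor $L\mapsto(0,L)$ is left adjoint to the exact functor $(V,M,\mu)\mapsto M$. Hence $\RHom_\Lambda((0,L),(V,M,\mu))\simeq\RHom_\Gamma(L,M)$ for each $\Gamma$-complex $L$.

Let $V$ and $W$ be vector spaces. As $k$ is flat over $\Gamma$, the $\Gamma$-module $k\otimes V$ is injective. Lemma~\ref{ghost} and the exact sequence $0\to J\otimes V\to\Gamma\otimes V\to k\otimes V\to0$ therefore give
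\begin{equation}\label{extKP}
\ext^j_\Lambda(K\otimes W,P\otimes V)\cong\begin{cases}\Hom_k(W,V)&\text{if $j=1$}\\0&\text{otherwise,}\end{cases}
\end{equation}
where a linear map $\rho\colon W\to V$ corresponds to the class $\xi\otimes\rho$. Let $Y_\rho$ be the middle term of this extension. As $P$ is projective, \eqref{extKP} yields $\ext^{\geq2}_\Lambda(Y_\rho,P)=0$ and an exact sequence
$$0\to\Hom_\Lambda(Y_\rho,P)\to V^*\xrightarrow{\rho^*}W^*\to\ext^1_\Lambda(Y_\rho,P)\to0.$$
So $\RHom_\Lambda(Y_\rho,P)=0$ exactly when $\rho$ is bijective, and in this case $Y_\rho\cong Y\otimes V$. In particular, $\RHom_\Lambda(-,P)$ vanishes on $\caty$. We conclude that
\begin{equation}\label{Yrho}
\RHom_\Lambda(Y_\rho,P)=0\quad\text{if and only if}\quad Y_\rho\in\caty.
\end{equation}

Now write $Z=(V,M,\mu)$, where $V$ and $M$ are complexes, and set $C=\cone(\mu)$. The natural morphism $(\id_V,\mu)\colon P\otimes V\to Z$ gives an exact triangle
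\begin{equation}\label{tri}
P\otimes V\to Z\to(0,C)\xrightarrow{\delta}\shift(P\otimes V)
\end{equation}
in the derived category. We have $\RHom_\Lambda(P\otimes V,(0,J^*))=0$, and $J^*$ is an injective $\Gamma$-module. Hence
$$\RHom_\Lambda(Z,(0,J^*))\simeq\Hom_\Gamma(C,J^*)\cong(J\otimes_\Gamma C)^*.$$
Since $J$ and $k$ are flat, this complex is exact if and only if
\begin{equation}\label{supp}
J\HH_n(C)=0\qquad\text{for all $n$.}
\end{equation}
If each $\HH_n(Z)$ is in $\caty$, then each $\HH_n(\mu)$ is injective with cokernel killed by $J$, so~\eqref{supp} holds. Thus both conditions in the statement imply~\eqref{supp}, and we may assume it.

Set $V_n=\HH_n(V)$ and $W_n=\HH_n(C)$. By~\eqref{supp}, the morphism $C\to k\otimes_\Gamma C$ is a quasiisomorphism onto a complex of vector spaces. Hence
$$(0,C)\simeq\bigoplus_n\shift^n(K\otimes W_n)\qquad\text{and}\qquad P\otimes V\simeq\bigoplus_n\shift^n(P\otimes V_n).$$
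These direct sums are also products. By~\eqref{extKP}, the morphism $\delta$ in~\eqref{tri} is therefore the direct sum of morphisms $\shift^n(\xi\otimes\rho_n)$ with $\rho_n\colon W_n\to V_n$. It follows that $Z\simeq\bigoplus_n\shift^nY_{\rho_n}$. Now~\eqref{Yrho} shows that $\RHom_\Lambda(Z,P)=0$ if and only if each $\HH_n(Z)\cong Y_{\rho_n}$ is in $\caty$.
\end{proof}

\section{Classes Defined by Homology}\label{sec4}

We now turn the classes of Section~\ref{sec3} into classes that contain the projective modules. The functors below are an ungraded form of Koszul duality between $F$ and $k[x,y]/(x,y)^2$. For a related correspondence between modules over a hereditary algebra and differential modules, see Ringel and Zhang~\cite{RZ}.

\begin{defn}\label{functors}
Set $B=k[x,y]/(x,y)^2$ and $R=B'=k[x,y,z]/(x^2,xy,y^2,z^2)$. Set
$$\catf=\text{the class of $R$-modules that are free over $B$.}$$
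Flat $B$-modules are free, so $\catf$ is closed under extensions, kernels of epimorphisms, direct summands, and direct limits.

For an $F$-module $V$, define $G(V)\in\catf$ by
$$G(V)=B\otimes V\qquad\qquad z(b\otimes v)=bx\otimes\alpha v+by\otimes\beta v.$$
Here $z^2=0$ because $(x,y)^2=0$. The $(R,F)$-bimodule $G(F)$ is free of rank three over $F$, and $G\cong G(F)\otimes_F-$. So $G$ is exact, commutes with direct limits, and preserves pure exact sequences.

For $M\in\catf$, set $\overline M=k\otimes_BM$. There is a natural exact sequence of $R$-modules
$$0\to\overline M\oplus\overline M\xrightarrow{(x\ \ y)}M\to\overline M\to0.$$
Let $\Phi(M)$ be the vector space $\HH(\overline M)$, on which $\alpha$ and $\beta$ act as the two components of the connecting map $\HH(\overline M)\to\HH(\overline M)\oplus\HH(\overline M)$. Explicitly, if $zm=xm_1+ym_2$ in $M$, then $\alpha[m]=[m_1]$ and $\beta[m]=[m_2]$. This defines an additive functor $\Phi$ from $\catf$ to $F$-modules. It commutes with direct limits, and it satisfies $\Phi(R)=0$ and $\Phi(G(V))\cong V$.

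For a class $\catw$ of $F$-modules closed under isomorphisms, set
$$\cata(\catw)=\{M\in\catf\mid\Phi(M)\in\catw\}.$$
\end{defn}

\begin{disc}\label{detect}
An $F$-module $V$ is in $\catw$ if and only if $G(V)$ is in $\cata(\catw)$.

Set $D=R/(x,y)\cong\Hom_B(R,k)$. For each $R$-module $M$ one has
$$\ext^1_R(M,D)\cong\ext^1_B(M,k)\cong\tor^B_1(k,M)^*,$$
and so $\catf={}^{\perp_1}D$. The module $D$ is finite-dimensional, hence pure-injective.
\end{disc}

\begin{lem}\label{structure}
Each $M\in\catf$ is isomorphic to $L\oplus G(\Phi(M))$ for a free $R$-module $L$.
\end{lem}

\begin{proof}
Choose elements $m_j\in M$ such that the images of the $zm_j$ form a basis of $z\overline M$. The images of the $m_j$ and the $zm_j$ are together linearly independent in $\overline M$. Since the maximal ideal of $B$ is nilpotent, these elements are part of a $B$-basis of $M$. So $L=\sum_jRm_j$ is a free $R$-module, and $M/L$ is in $\catf$.

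Write $M/L=B\otimes V$ as a $B$-module. By construction $z(M/L)\subseteq(x,y)(M/L)$, so there are linear maps $\alpha,\beta\colon V\to V$ with $z(1\otimes v)=x\otimes\alpha v+y\otimes\beta v$. That is, $M/L\cong G(V)$. As $R\cong\Hom_B(R,B)$, we have $L\cong\Hom_B(R,L_0)$ for a free $B$-module $L_0$. Hence $\ext^1_R(G(V),L)\cong\ext^1_B(G(V),L_0)=0$, and so $M\cong L\oplus G(V)$. Applying $\Phi$ gives $V\cong\Phi(M)$.
\end{proof}

\begin{prop}\label{closure}
If $\catw$ is a wide $\sigma$-stable class of $F$-modules, then $\cata(\catw)$ contains $R$ and is closed under extensions, kernels of epimorphisms, direct summands, and direct limits.
\end{prop}

\begin{proof}
The assertions about $R$, summands, and direct limits follow from Definition~\ref{functors}. Consider an exact sequence $0\to M'\to M\to M''\to0$ in $\catf$. It splits over $B$, so we may write $M=M'\oplus M''$ with
$$z(m',m'')=(zm'+h(m''),zm'').$$
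Here $h\colon M''\to M'$ is $B$-linear and $zh=-hz$. The connecting map $\HH(\overline{M''})\to\HH(\overline{M'})$ is induced by $h$. If $zm=xm_1+ym_2$ in $M''$, then $zh(m)=-xh(m_1)-yh(m_2)$. So the connecting map anticommutes with $\alpha$ and $\beta$, and we obtain an exact sequence of $F$-modules
$$\Phi(M)^\sigma\to\Phi(M'')^\sigma\to\Phi(M')\to\Phi(M)\to\Phi(M'')\to\Phi(M')^\sigma.$$
If $\Phi(M')$ and $\Phi(M'')$ are in $\catw$, then this exhibits $\Phi(M)$ as an extension of a kernel by a cokernel of maps in $\catw$. Thus $\Phi(M)\in\catw$. In the same way, if $\Phi(M)$ and $\Phi(M'')$ are in $\catw$, then so is $\Phi(M')$.
\end{proof}

\begin{prop}\label{extG}
For each $M\in\catf$ and each $F$-module $W$, there is an isomorphism of vector spaces
$$\ext^1_R(M,G(W))\cong\Hom_F(\Phi(M)^\sigma,W)\oplus\ext^1_F(\Phi(M),W).$$
If $W$ is injective, then $G(W)$ is pure-injective.
\end{prop}

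\begin{proof}
By Lemma~\ref{structure} we may assume that $M=G(V)$. Lemma~\ref{extdiff} identifies $\ext^1_R(M,G(W))$ with the space of $B$-linear maps $f\colon G(V)\to G(W)$ such that $zf+fz=0$, modulo the maps $zg-gz$. Each $B$-linear map is uniquely of the form $f=f_0+xf_1+yf_2$ with $f_i\in\Hom_k(V,W)$, and
$$zf\pm fz=x(\alpha f_0\pm f_0\alpha)+y(\beta f_0\pm f_0\beta).$$
So $\ext^1_R(M,G(W))$ is the direct sum of $\Hom_F(V^\sigma,W)$ and the cokernel of the map
$$\Hom_k(V,W)\to\Hom_k(V,W)^2\qquad g_0\mapsto(\alpha g_0-g_0\alpha,\ \beta g_0-g_0\beta).$$
The standard free resolution $0\to(F\otimes V)^2\to F\otimes V\to V\to0$ identifies this cokernel with $\ext^1_F(V,W)$.

Let $T$ be the $(F,R)$-bimodule of right $F$-linear maps $G(F)\to F$. Since $G(F)$ is free of finite rank over $F$, we have $G(W)\cong\Hom_F(T,W)$. Hence $\Hom_R(-,G(W))\cong\Hom_F(T\otimes_R-,W)$. When $W$ is injective, this functor is exact on pure exact sequences.
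\end{proof}

For the ring $\Lambda$ of Example~\ref{exY}, ordinary homology takes the place of $\Phi$.

\begin{prop}\label{rootsN}
Let $I^0\to I^1\to\cdots$ be an injective resolution of the $\Lambda$-module $N_0$. Let $N$ be the $\Lambda'$-module $\prod_{n\geq0}I^n$, with $z$ acting as the differential of the resolution. Then
$${}^\perp N=\{M\mid\HH(M)\in\caty\}.$$
If two terms of a short exact sequence of $\Lambda'$-modules are in ${}^\perp N$, then so is the third.
\end{prop}

\begin{proof}
For a $\Lambda'$-module $M$, let $\widetilde M$ be the $\Lambda$-complex with $M$ in each degree and differential $z$. The complex $\Hom_\Lambda(\widetilde M,I^\bullet)$ represents $\RHom_\Lambda(\widetilde M,N_0)$. In each degree $p\in\mathbb Z$ it has the term $\Hom_\Lambda(M,N)$ and the differential $f\mapsto zf-(-1)^pfz$, so it is periodic. As $N$ is injective over $\Lambda$, Lemma~\ref{extdiff} shows that its cohomology in degree $p\geq1$ is $\ext^p_{\Lambda'}(M,N)$. Hence $M\in{}^\perp N$ if and only if $\RHom_\Lambda(\widetilde M,N_0)=0$.

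Since $\HH_n(\widetilde M)=\HH(M)$ for all $n$, the first assertion follows from Proposition~\ref{propY}. The second follows from the exactness of the functor $M\mapsto\widetilde M$.
\end{proof}

\section{Consequences for modules of interest}\label{sec5}

We combine the two preceding sections, starting with Theorem~\ref{thma}.

\begin{thm}\label{mainA}
Let $X$ be as in Example~\ref{exX}. The cotorsion pair generated by the countably generated $R$-module $G(X)$ has left class $\cata(\filt(X))$. The pair is hereditary and perfect. Its left class is closed under direct limits but not under pure quotients, and the pair is not cogenerated by pure-injective modules.
\end{thm}

\begin{proof}
Set $\cata=\cata(\filt(X))$. By Propositions~\ref{propX} and~\ref{closure}, the class $\cata$ contains $R$ and $G(X)$, and it is closed under extensions, kernels of epimorphisms, summands, and direct limits. In particular, it contains each summand of a module in $\filt(\{R,G(X)\})$.

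Conversely, Lemma~\ref{structure} shows that each $M\in\cata$ has the form $L\oplus G(V)$ with $L$ free and $V\in\filt(X)$. The functor $G$ takes an $X$-filtration of $V$ to a $G(X)$-filtration of $G(V)$, so $M\in\filt(\{R,G(X)\})$. By Lemma~\ref{quoted}(a), the pair generated by $G(X)$ is complete with left class $\cata$. It is therefore hereditary, and it is perfect by Lemma~\ref{quoted}(b).

As $G$ preserves pure exact sequences, Proposition~\ref{propX} and Remark~\ref{detect} show that $G(\overline X)$ is a pure quotient of $G(X)$ that is not in $\cata$. The last assertion now follows from Lemma~\ref{pq}.
\end{proof}

The next result contains Theorem~\ref{thmb}. The idea of obtaining the obstruction from a von Neumann regular ring goes back to Stevenson~\cite{St}. Here that ring is not the base ring; it acts on a test module.

\begin{thm}\label{mainB}
With the notation of Example~\ref{exT} and Remark~\ref{detect}, the $R$-module $D\oplus G(E)$ is pure-injective. The cotorsion pair that it cogenerates is hereditary with left class $\cata(\catt)$, and $\cata(\catt)$ is not a Tor-class.
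\end{thm}

\begin{proof}
Remark~\ref{detect} and Proposition~\ref{extG} show that $D\oplus G(E)$ is pure-injective and that
$${}^{\perp_1}(D\oplus G(E))=\{M\in\catf\mid\Hom_F(\Phi(M)^\sigma,E)=0\}.$$
By Example~\ref{exT} this class is $\cata(\catt)$, and the pair is hereditary by Proposition~\ref{closure}.

Suppose that there is a class $\catn$ of $R$-modules such that
$$\cata(\catt)=\{M\mid\tor^R_1(N,M)=0\text{ for all }N\in\catn\}.$$
The commutative ring $\Gamma_{\mathbb N}$ acts on $G(U)$ by $R$-linear maps, so it acts on $\tor^R_1(N,G(U))$ for each $N\in\catn$. For each prime ideal $\p$ of $\Gamma_{\mathbb N}$ we have
$$\tor^R_1(N,G(U))_\p\cong\tor^R_1(N,G(U_\p))=0.$$
The isomorphism comes from the exactness of localization, and the vanishing holds because $U_\p\in\catt$ by Proposition~\ref{propU}. Hence $\tor^R_1(N,G(U))=0$ for all $N\in\catn$, that is, $G(U)\in\cata(\catt)$. This means that $U\in\catt$, contradicting Proposition~\ref{propU}.
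\end{proof}

Both examples can be moved to a self-injective ring.

\begin{cor}\label{gor}
There is a commutative local Gorenstein $k$-algebra $S$ with $\dim_kS=12$ that has hereditary cotorsion pairs $(\cata_1,\catb_1)$ and $(\cata_2,\catb_2)$ as follows.
\begin{enumerate}[\quad\rm(a)]
\item $\cata_1$ is closed under direct limits but not under pure quotients.
\item $(\cata_2,\catb_2)$ is cogenerated by a pure-injective module, but $\cata_2$ is not a Tor-class.
\end{enumerate}
\end{cor}

\begin{proof}
The trivial extension $Q=B\ltimes B^*$ is local and Gorenstein, hence so is $S=Q'$. The ring homomorphisms $B\to Q\to B$ induce homomorphisms $R\to S\to R$ whose composition is the identity. We view $R$-modules as $S$-modules through the second one.

Let $\catw$ be $\filt(X)$ or $\catt$. Write $\cata(\catw)={}^{\perp_1}\catc$ for a class $\catc$ of $R$-modules containing $D$; in the second case, take $\catc=\{D,G(E)\}$. Let $\cata_S$ be the left class of the cotorsion pair of $S$-modules cogenerated by $\catc$. Since $D\cong\Hom_Q(S,k)$, an $S$-module $M$ satisfies $\ext^1_S(M,D)=0$ if and only if it is free over $Q$. In this case $\tor^S_{\geq1}(R,M)\cong\tor^Q_{\geq1}(B,M)=0$, so $\ext^1_S(M,C)\cong\ext^1_R(R\otimes_SM,C)$ for each $R$-module $C$. Therefore
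$$\cata_S=\{M\mid\text{$M$ is free over $Q$ and $R\otimes_SM\in\cata(\catw)$}\}.$$
The functor $R\otimes_S-\cong B\otimes_Q-$ commutes with direct limits and preserves short exact sequences of $Q$-free modules. So $\cata_S$ is closed under direct limits and kernels of epimorphisms.

For an $F$-module $V$, the module $G_S(V)=S\otimes_RG(V)$ is free over $Q$, and $R\otimes_SG_S(V)\cong G(V)$. Hence $G_S(V)\in\cata_S$ if and only if $V\in\catw$. For $\catw=\filt(X)$, the pure quotient $G_S(\overline X)$ of $G_S(X)$ establishes (a).

For $\catw=\catt$, the module $D\oplus G(E)$ is pure-injective over $S$, since $R\otimes_S-$ preserves pure exact sequences. The localization argument in the proof of Theorem~\ref{mainB}, applied to $G_S(U)$, shows that $\cata_S$ is not a Tor-class. This establishes (b).
\end{proof}

As in~\cite{BET}, for modules $M'\subseteq M$ in ${}^\perp N$, write $M'\prec_NM$ when $M/M'\in{}^\perp N$. Here is Theorem~\ref{thmc} in precise form.

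\begin{thm}\label{mainC}
Let $N$ be the $\Lambda'$-module from Proposition~\ref{rootsN}. Then $({}^\perp N,\prec_N)$ is an abstract elementary class with L\"owenheim--Skolem number at most $|\Lambda|$. The class ${}^\perp N$ is closed under direct limits but not under pure quotients. In particular, it is not of the form ${}^\perp\catc$ for a class $\catc$ of pure-injective modules.
\end{thm}

\begin{proof}
Recall that $M\in{}^\perp N$ if and only if $\HH(M)\in\caty$. The class $\caty$ is closed under direct limits by Example~\ref{exY}, and so ${}^\perp N$ is as well. With $z$ acting as zero, \eqref{xi} is a pure exact sequence of $\Lambda'$-modules in which $Y\in{}^\perp N$ and $K\notin{}^\perp N$. So ${}^\perp N$ is not closed under pure quotients, and the last assertion follows from Lemma~\ref{pq}.

By the second part of Proposition~\ref{rootsN}, the relation $\prec_N$ is simply inclusion between members of ${}^\perp N$. The axioms for an abstract elementary class therefore reduce to closure under isomorphisms, closure under unions of chains, and the L\"owenheim--Skolem property. Only the last of these remains to be checked.

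Let $M\in{}^\perp N$, and identify $\HH(M)$ with $Y\otimes V$. Given a subset $A\subseteq M$, set $\kappa=|A|+|\Lambda|$, and let $M_0$ be the submodule generated by $A$. Recursively choose subspaces $V_0\subseteq V_1\subseteq\cdots$ of $V$ and submodules $M_0\subseteq M_1\subseteq\cdots$ of $M$, all of cardinality at most $\kappa$, so that for each $n\geq0$:
\begin{enumerate}[\quad(i)]
\item the image of $\HH(M_n)\to\HH(M)$ is contained in $Y\otimes V_n$;
\item the image of $\HH(M_{n+1})\to\HH(M)$ contains $Y\otimes V_n$; and
\item $M_n\cap zM\subseteq zM_{n+1}$.
\end{enumerate}
Each step requires adjoining at most $\kappa$ elements. Set $M'=\bigcup_nM_n$. The map $\HH(M')\to\HH(M)$ is injective by (iii), and its image is $Y\otimes\bigcup_nV_n$ by (i) and (ii). Hence $M'\in{}^\perp N$, and we have $A\subseteq M'\prec_NM$ with $|M'|\leq\kappa$.
\end{proof}

Our examples do not address the variants of the question in~\cite[\S2.7]{HHL} that concern valuation domains and cotilting modules. They also leave the following open.

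\begin{question}
The ring in Theorem~\ref{mainC} has dimension $\aleph_\omega$ over $k$, because of Lemma~\ref{ghost}. Can one prove in ZFC that a finite-dimensional algebra has a module $N$ with the same properties? In particular, is the cotorsion pair of Theorem~\ref{mainA} cogenerated by a single module?
\end{question}

\end{document}
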